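\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\Dom}{\mathsf{Dom}}\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\dist}{\mathsf{dist}}\newcommand{\eff}{\mathsf{eff}}
\newcommand{\Hc}{\mathcal H}\newcommand{\Kc}{\mathcal K}
\newcommand{\Vc}{\mathcal V}\newcommand{\Ac}{\mathcal A}
\newcommand{\LL}{\mathscr L}\newcommand{\hatLL}{\widehat{\mathscr L}}
\newcommand{\LLeff}{\mathscr L_{\eff}}\newcommand{\LLbot}{\mathscr L^\bot}
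\newcommand{\fa}{\mathfrak a}\newcommand{\fh}{\mathfrak h}

\begin{document}

\title[Optimal reduction of dimension]{Optimal norm-resolvent estimates for the reduction of dimension and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the abstract dimension-reduction theorem of Krej\v{c}i\v{r}\'{\i}k, Raymond, Royer and Siegl, for every complex spectral parameter and all sizes of the commutator and of the spectral gap. The constant is explicit, and $2\times2$ matrices are extremal. The result extends, again with the best constant, to form-bounded commutators and to sectorial transverse operators. Sharp eigenvalue bounds follow, as well as Born--Oppenheimer estimates at all energies below the gap.
\end{abstract}

\subjclass[2020]{Primary: 81Q15; Secondary: 47A10, 47A55, 35P15, 81Q12}
\keywords{reduction of dimension, norm resolvent estimate, best constant, effective Hamiltonian, Born--Oppenheimer approximation}

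\maketitle

\section{Introduction}

\subsection{Motivation and context}

Molecules with heavy nuclei, thin waveguides and strongly attractive Robin boundaries all lead to operators $\LL=S^*S+T$, where $S$ is longitudinal and $T$ is transverse. One wants to replace $\LL$ by its compression $\LLeff$ to the range of the projection $\Pi$ on the low transverse modes. Krej\v{c}i\v{r}\'{\i}k, Raymond, Royer and Siegl \cite[Theorem 1.1]{KRRS} proved a norm-resolvent estimate in which $S$ and $T$ enter only through the transverse gap $\gamma$ and the norm $\nu$ of $[S,\Pi]$. It is a self-adjoint result, and it requires $\nu/\sqrt\gamma$ to be small and the spectral parameter to be not too large.

Here we find the optimal form of that theorem. More precisely:
\begin{enumerate}[-]
\item we compute the best constant for all values of the parameters, and thereby the exact range in which an estimate exists;
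\item we do the same for the direct comparison of $\LL$ with $\LLeff$;
\item we allow the commutator to be unbounded and $T$ to be non-self-adjoint.
\end{enumerate}
Orders of magnitude improve too. In the Born--Oppenheimer limit $h\to0$, at a fixed energy in $(0,\gamma)$, the required distance to the effective spectrum drops from $h$ to $h^2$. At distance $h$, the bound on the resolvent difference drops from $h^{-1}$ to $1$.

We are not aware of an earlier sharpening of \cite[Theorem 1.1]{KRRS} under its own hypotheses. For smooth data, super-adiabatic projections give corrected effective operators to any order, see \cite{LT,HL,BFRV}. Those results are asymptotic and use derivatives of all orders, whereas ours use one commutator. An abstract criterion for norm-resolvent convergence, without the block structure, is \cite[Theorem 3.1]{KL}. Spectral bounds for relatively bounded and off-diagonal perturbations can be found in \cite{Ves,See}. The idea that $2\times2$ matrices control the \emph{spectrum} of a block operator is that of the quadratic numerical range \cite{LaTr,KMM}. We show that, in the present setting, they also control the \emph{norm of the resolvent difference}, without any loss.

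\subsection{The best constant in the self-adjoint setting}\label{sec-setting}

Let $\Hc$ and $\Kc$ be complex Hilbert spaces, each with an orthogonal projection, both denoted by $\Pi$. We set $\Pi^\bot=\mathrm{Id}-\Pi$. Forms are linear in the second argument. Let $\Vc\subset\Hc$ be a dense subspace invariant under $\Pi$, and put $\Vc_0=\Pi\Vc$ and $\Vc_1=\Pi^\bot\Vc$. We are given a linear map $S:\Vc\to\Kc$ and a sesquilinear form $Q_T$ on $\Vc$ such that
\[
Q(\phi,\psi)=\langle S\phi,S\psi\rangle+Q_T(\phi,\psi)
\]
is closed and sectorial \cite[Chapter VI]{Kato}. We fix $\gamma>0$, $\nu>0$ and $\beta\geq0$, and assume that for $\phi_0\in\Vc_0$ and $\phi_1\in\Vc_1$
\begin{gather}
Q_T(\phi_0,\phi_1)=Q_T(\phi_1,\phi_0)=0,\quad \Re Q_T(\phi_0)\geq0,\quad \Re Q_T(\phi_1)\geq\gamma\|\phi_1\|^2,\label{H1}\\
\|[S,\Pi]\phi_j\|^2\leq\nu^2\|\phi_j\|^2+\beta\Re Q(\phi_j),\qquad j=0,1.\label{H2}
\end{gather}
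The restrictions of $Q$ to $\Vc_0$ and $\Vc_1$ are closed, and densely defined in $\Pi\Hc$ and $\Pi^\bot\Hc$. Let $\LL$, $\LLeff$ and $\LLbot$ be the operators associated with $Q$ and with these two restrictions, and let $\hatLL=\LLeff\oplus\LLbot$. The framework of \cite{KRRS} is contained in the case where $Q_T$ is symmetric, $\Kc=\Hc$ and $\beta=0$.

Throughout, $z=x+iy$ with $x,y\in\R$, and $d_0,d_1>0$ are such that
\begin{equation}\label{H3}
z\in\rho(\hatLL),\qquad \|(\LLeff-z)^{-1}\|\leq\frac1{d_0},\qquad \|(\LLbot-z)^{-1}\|\leq\frac1{d_1}.
\end{equation}
The data used in \cite{KRRS} correspond to $d_0=d_1=\|(\hatLL-z)^{-1}\|^{-1}$. If $x<\gamma$, the choice $d_1=\gamma-x$ is always allowed.

We now define the constants. Put $n(\lambda)=\nu^2+\beta\lambda$. For $\lambda\geq0$ and $\mu=\gamma+q\geq\gamma$, let
\begin{equation}\label{def-w}
w(\lambda,\mu)=\begin{cases}
\sqrt{\lambda q}&\text{if }\lambda q\leq\lambda n(\mu)+qn(\lambda),\\
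\sqrt{n(\mu)(\lambda-n(\lambda))}+\sqrt{n(\lambda)(q-n(\mu))}&\text{otherwise.}
\end{cases}
\end{equation}
In both cases
\begin{equation}\label{w-upper}
w(\lambda,\mu)^2\leq2\big(\lambda n(\mu)+qn(\lambda)\big).
\end{equation}
With $\gamma_0=0$ and $\gamma_1=\gamma$, consider the closed half-lines
\[
I_j=\{\lambda\geq\max(\gamma_j,x):|\lambda-z|\geq d_j\},\qquad j=0,1.
\]
For $(\lambda,\mu)\in I_0\times I_1$ and $w=w(\lambda,\mu)$, set
\begin{align*}
\widehat e(\lambda,\mu)&=\sqrt{\frac{(\lambda-\mu)^2}4+\frac{|\lambda-z|^2|\mu-z|^2}{w^2}}-\frac{\lambda+\mu}2+x,\\
e_\eff(\lambda,\mu)&=\frac{|\lambda-z|^2(\mu-x)-w^2(\lambda-x)}{|\lambda-z|^2+w^2},
\end{align*}
where $\widehat e=+\infty$ if $w=0$. Finally, with $t_+=\max(t,0)$,
\begin{equation}\label{def-E}
\widehat E(z)=\Big(y^2+\big(\inf_{I_0\times I_1}\widehat e\,\big)_+^2\Big)^{-1/2},\qquad
E_\eff(z)=\Big(y^2+\big(\inf_{I_0\times I_1}e_\eff\big)_+^2\Big)^{-1/2}.
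\end{equation}
These numbers depend only on $z,\gamma,\nu,\beta,d_0,d_1$, and may be infinite if $y=0$. We agree that a norm involving $(\LL-z)^{-1}$ equals $+\infty$ when $z\in\Sp(\LL)$.

\begin{theorem}\label{th-main}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}, with $Q_T$ symmetric. Then
\begin{align}
\|(\LL-z)^{-1}-(\hatLL-z)^{-1}\|&\leq\widehat E(z),\label{main1}\\
\|(\LL-z)^{-1}-(\LLeff-z)^{-1}\Pi\|&\leq E_\eff(z).\label{main2}
\end{align}
In particular, $z\in\rho(\LL)$ if one of the two constants is finite.

For all $z,\gamma,\nu,\beta,d_0,d_1$, each constant, finite or not, is the supremum of the corresponding left-hand side over the operators satisfying the assumptions. The supremum is unchanged if one only allows $\Hc=\Kc=\C^2$, $\Pi=\mathrm{diag}(1,0)$ and $T=\mathrm{diag}(0,\gamma)$.
\end{theorem}

For energies below the gap, the infimum can be computed in closed form.

\begin{proposition}\label{prop-below}
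Let $\beta=0$, $z=x\in[0,\gamma)$, $d_0=d$ and $d_1=\gamma-x$. If
\begin{equation}\label{threshold}
d>\frac{\nu^2\gamma}{\gamma-x},
\end{equation}
then, with $N=d\big(d(\gamma-x)-\nu^2\gamma\big)$,
\[
E_\eff(x)=\frac{d^2+\nu^2\gamma+\sqrt{(d^2+\nu^2\gamma)^2-4\nu^2N}}{2N}\leq\frac{d^2+\nu^2\gamma}{d\big(d(\gamma-x)-\nu^2\gamma\big)}.
\]
If \eqref{threshold} fails, then $x\in\Sp(\LL)$ for some $\LL$ satisfying the assumptions of Theorem~\ref{th-main}.
\end{proposition}

In the whole complex plane, the size of $\widehat E$ is given by an elementary expression.

\begin{proposition}\label{prop-simple}
Let $\lambda_*=x_++d_0$, $\mu_*=\max(x,\gamma)+d_1$ and
\[
\kappa=\frac{w(\lambda_*,\mu_*)^2}{d_0d_1},\qquad B=\frac{\kappa}{\min(d_0,d_1)}+\sqrt{\frac\kappa{d_0d_1}}.
\]
\begin{enumerate}[\rm(i)]
\item If $\kappa<1$, then $\widehat E(z)\leq B/(1-\kappa)$.
\item If $\kappa<1$ and $d_j\geq\dist(z,[\gamma_j,+\infty))$ for $j=0,1$, then $\widehat E(z)\geq B/12$.
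\item If $z\in[\gamma,+\infty)$ and $d_0=d_1$, then $\widehat E(z)=B/(1-\kappa)$ when $\kappa<1$, and $\widehat E(z)=+\infty$ otherwise.
\end{enumerate}
\end{proposition}

In the self-adjoint case the condition on $d_j$ in (ii) can always be arranged, by the spectral theorem.

\begin{remark}
Let $\beta=0$, $a=\nu/\sqrt\gamma$ and $d=\dist(z,\Sp(\hatLL))$. The hypothesis of \cite[Theorem 1.1]{KRRS} implies
\[
a\Big(1+\frac{|z|}\gamma\Big)<1\qquad\text{and}\qquad d>\nu^2+a|z|\Big(1+\frac{|z|}\gamma\Big).
\]
The first restriction has now disappeared. For $z\in[0,\gamma)$ the second is replaced by \eqref{threshold}, that is $d>\nu^2+a^2z/(1-z/\gamma)$, which is quadratic in $a$. For $z\geq\gamma$ the exact condition is $d>w(z+d,z+d)$, and it holds as soon as $d\geq2\nu\sqrt{z+d}$. The extremal matrices belong to the framework of \cite{KRRS}, with a one-point base space. Hence $\widehat E(z)$ never exceeds the bound in terms of $a,\gamma,z,d$ obtained there.
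\end{remark}

There is a companion result for eigenvalues. Let $\lambda_k$ and $\lambda_{\eff,k}$ be the $k$-th min-max values of $\LL$ and $\LLeff$.

\begin{proposition}\label{prop-ev}
Assume \eqref{H1} and \eqref{H2}, with $Q_T$ symmetric. Suppose that $\lambda_k<\gamma$ and that $\sigma_k=1-2\beta-\beta^2(\gamma-\lambda_k)/n(\lambda_k)$ is positive. Then
\[
0\leq\lambda_{\eff,k}-\lambda_k\leq\frac{\gamma\, n(\gamma)}{\sigma_k(\gamma-\lambda_k)}.
\]
For $\beta=0$ the right-hand side is $\nu^2\gamma/(\gamma-\lambda_k)$, and it is attained, with $k=1$, for every prescribed value of $\lambda_1$ in $(0,\gamma)$.
\end{proposition}

\subsection{Non-self-adjoint transverse operators}

Without symmetry, the resolvent norms in \eqref{H3} are no longer determined by the spectra. The best constants are nevertheless those of the self-adjoint problem at the real point $\Re z$.

\begin{theorem}\label{th-nsa}
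Assume \eqref{H1}, \eqref{H2} and \eqref{H3}. Then, with the same $d_0$ and $d_1$,
\begin{align*}
\|(\LL-z)^{-1}-(\hatLL-z)^{-1}\|&\leq\widehat E(\Re z),\\
\|(\LL-z)^{-1}-(\LLeff-z)^{-1}\Pi\|&\leq E_\eff(\Re z).
\end{align*}
For all values of the parameters, both constants are optimal in this class.
\end{theorem}

Thus the upper bounds of Propositions \ref{prop-below} and \ref{prop-simple} hold for sectorial $Q_T$ and for every $z$ with real part $x$. Note that $\Pi$ is still orthogonal and reduces $Q_T$. Oblique Riesz projections are not covered.

\subsection{From variational estimates to sharp resolvent bounds}

As in \cite{KRRS}, we pass from forms to resolvents by an abstract lemma. We apply it to each diagonal block separately, and the coupling terms cancel when the two inequalities are added. This is the scheme of the small-gain theorem \cite{Zames}. It is lossless here because of the choice of the weights
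\begin{equation}\label{def-F}
F_e(\lambda)=\frac{|\lambda-z|^2}{\lambda-x+e},\qquad F_e^\flat(\lambda)=\lambda-x-e\qquad(\lambda\geq x,\ e>0).
\end{equation}

Let $\fa$ be a densely defined closed sectorial form, with associated operator $\Ac$. We say that $G(\lambda)=\theta\lambda+b$ is an \emph{affine weight} for $\fa$ if $\theta>0$, $b\in\R$ and
\[
\|\phi\|_G^2:=\theta\Re\fa(\phi)+b\|\phi\|^2\geq0\qquad\text{for all }\phi\in\Dom(\fa).
\]
We consider $u\in\Dom(\fa)$, a vector $f$ and $M\geq0$ such that, for all $\phi\in\Dom(\fa)$,
\begin{equation}\label{residual}
|k(\phi)|\leq M\|\phi\|_G,\qquad\text{where}\quad k(\phi)=\langle\phi,f\rangle-\fa(\phi,u)+z\langle\phi,u\rangle.
\end{equation}

\begin{lemma}\label{lem-sa}
Let $\fa$ be symmetric and bounded below by $\gamma_*$, and let $\dist(z,\Sp(\Ac))\geq d>0$. Put $I=\{\lambda\geq\max(\gamma_*,x):|\lambda-z|\geq d\}$. Let $e>0$, and assume \eqref{residual} together with one of the following:
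\begin{enumerate}[\rm(i)]
\item $G\leq F_e$ on $I$, and $v=u-(\Ac-z)^{-1}f$;
\item $G\leq F_e^\flat$ and $F_e^\flat>0$ on $I$, and $v=u$.
\end{enumerate}
Then
\[
e\|u\|_G^2+(e^2+y^2)\|v\|^2\leq eM^2+\|f\|^2+2y\Im k(u).
\]
\end{lemma}

\begin{proof}
We may assume that $\Ac$ is the multiplication, in some $L^2$ space, by a function $\lambda$ with values in $\Sp(\Ac)$. Put $\xi=\lambda-x$ and $r=f-(\lambda-z)u$, so that $k(\phi)=\int\bar\phi r$. The point $x+|\xi|$ belongs to $I$. Let $F>0$ be the value at this point of $F_e$ in case (i), and of $F_e^\flat$ in case (ii). Since $G$ is increasing, $G(\lambda)\leq F$. Therefore
\begin{equation}\label{sa1}
\|u\|_G^2\leq\int F|u|^2\qquad\text{and}\qquad\int\frac{|r|^2}F\leq M^2.
\end{equation}
For the second inequality, test \eqref{residual} with $\phi=\mathbf 1_{\{\lambda\leq m,\,F\geq1/m\}}\,r/F$ and let $m\to\infty$.

Set $\tilde v=-r/(\lambda-\bar z)$ in case (i), where $v=-r/(\lambda-z)$, and $\tilde v=u$ in case (ii). In both cases $|\tilde v|=|v|$. With $\tilde f=f+iy\tilde v$, we claim that pointwise
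\begin{equation}\label{sa2}
F|u|^2+e|v|^2\leq\frac{|\tilde f|^2}e+\frac{|r|^2}F\qquad\text{and}\qquad\Im(\bar ur)=\Im(\overline{\tilde v}\tilde f).
\end{equation}
In case (i) we have $(\lambda-z)u=\tilde f+\xi\tilde v$. By the Cauchy--Schwarz inequality,
\[
F|u|^2=\frac{|\tilde f+\xi\tilde v|^2}{e+|\xi|}\leq\frac{|\tilde f|^2}e+|\xi||v|^2.
\]
Moreover $|r|^2/F=(e+|\xi|)|v|^2$ and $\bar ur=-\overline{(\tilde f+\xi\tilde v)}\,\tilde v$, which gives \eqref{sa2}. In case (ii) we have $\xi u=\tilde f-r$, which gives the identity in \eqref{sa2}. Since $|\xi|=e+F$, it also gives
\[
(e+F)|u|^2=\frac{|\tilde f-r|^2}{e+F}\leq\frac{|\tilde f|^2}e+\frac{|r|^2}F.
\]
This proves the claim.

Expanding $\|f\|^2=\|\tilde f-iy\tilde v\|^2$ and using the identity in \eqref{sa2}, we get
\[
\|\tilde f\|^2=\|f\|^2-y^2\|v\|^2+2y\Im k(u).
\]
We conclude by integrating the inequality in \eqref{sa2} and using \eqref{sa1}.
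\end{proof}

\subsection{Organization of the paper}
Section \ref{sec-abstract} contains the proofs of Theorem \ref{th-main} and of the three propositions. Section \ref{sec-examples} applies the results to the Born--Oppenheimer approximation. Theorem \ref{th-nsa} is proved in Section \ref{sec-nsa}.

\section{Optimal abstract reduction}\label{sec-abstract}

\subsection{The off-diagonal part of the form}

In this subsection $Q_T$ need not be symmetric. For $\alpha\geq0$ and $j=0,1$, let
\[
g_{j,\alpha}(\lambda)=\lambda-\gamma_j+\alpha\,n(\lambda).
\]
By \eqref{H1}, this is an affine weight for the restriction of $Q$ to $\Vc_j$.

\begin{lemma}\label{lem-off}
For $\alpha\geq0$, $\phi_0\in\Vc_0$ and $\phi_1\in\Vc_1$, we have $Q(\phi_1,\phi_0)=\overline{Q(\phi_0,\phi_1)}$ and
\begin{equation}\label{off}
|Q(\phi_0,\phi_1)|^2\leq\frac1{1+\alpha}\|\phi_0\|_{g_{0,\alpha}}^2\|\phi_1\|_{g_{1,\alpha}}^2.
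\end{equation}
Moreover, for $\lambda\geq0$ and $\mu\geq\gamma$,
\begin{equation}\label{w-min}
w(\lambda,\mu)^2=\min_{\alpha\geq0}\frac{g_{0,\alpha}(\lambda)g_{1,\alpha}(\mu)}{1+\alpha},
\end{equation}
and a minimizer is given by the continuous function
\begin{equation}\label{alpha}
\alpha(\lambda,\mu)=\Bigg(\sqrt{\frac{(\lambda-n(\lambda))_+(\mu-\gamma-n(\mu))_+}{n(\lambda)n(\mu)}}-1\Bigg)_+.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{H1}, $Q(\phi_0,\phi_1)=\langle S\phi_0,S\phi_1\rangle=\overline{Q(\phi_1,\phi_0)}$. We have $[S,\Pi]\phi_0=\Pi^\bot S\phi_0$ and $[S,\Pi]\phi_1=-\Pi S\phi_1$. Splitting the inner product along $\Pi\Kc\oplus\Pi^\bot\Kc$, we obtain
\begin{align*}
|Q(\phi_0,\phi_1)|^2&\leq\Big(\|\Pi S\phi_0\|^2+(1+\alpha)\|\Pi^\bot S\phi_0\|^2\Big)\Big(\|\Pi S\phi_1\|^2+\frac{\|\Pi^\bot S\phi_1\|^2}{1+\alpha}\Big)\\
&=\frac1{1+\alpha}\prod_{j=0,1}\Big(\|S\phi_j\|^2+\alpha\|[S,\Pi]\phi_j\|^2\Big).
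\end{align*}
Now \eqref{off} follows from \eqref{H2} and $\|S\phi_j\|^2\leq\Re Q(\phi_j)-\gamma_j\|\phi_j\|^2$.

Write $n_0=n(\lambda)$, $n_1=n(\mu)$, $p_0=\lambda-n_0$, $p_1=\mu-\gamma-n_1$ and $s=1+\alpha$. The quantity to be minimized over $s\geq1$ is
\[
p_0n_1+p_1n_0+s\,n_0n_1+\frac{p_0p_1}s.
\]
The first case of \eqref{def-w} is the case $p_0p_1\leq n_0n_1$, and the minimum is then at $s=1$. Otherwise $p_0$ and $p_1$ are positive, because $p_j\geq-n_j$. The minimum is then at $s=\sqrt{p_0p_1/(n_0n_1)}$ and equals $(\sqrt{p_0n_1}+\sqrt{p_1n_0})^2$.
\end{proof}

The best $\alpha$ in \eqref{w-min} depends on $(\lambda,\mu)$. The next lemma shows that a single value suffices when $w^2$ is compared with a product of convex functions.

\begin{lemma}\label{lem-weights}
Let $\Phi_j:I_j\to(0,+\infty)$, $j=0,1$, be continuous convex functions such that $w(\lambda,\mu)^2\leq\Phi_0(\lambda)\Phi_1(\mu)$ on $I_0\times I_1$. Then there are affine weights $G_j$ for the restrictions of $Q$ to $\Vc_j$ such that $G_j\leq\Phi_j$ on $I_j$ and
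\begin{equation}\label{coupling}
|Q(\phi_0,\phi_1)|=|Q(\phi_1,\phi_0)|\leq\|\phi_0\|_{G_0}\|\phi_1\|_{G_1},\qquad\phi_j\in\Vc_j.
\end{equation}
\end{lemma}

\begin{proof}
We use Kakutani's theorem \cite{Kak}: a set-valued map from a non-empty compact convex subset of $\R^2$ to itself, with closed graph and non-empty convex values, has a fixed point.

For large integers $R$, let $I_j^R=I_j\cap[0,R]$, and let $J_j(\alpha)$ be the set of maximizers of $g_{j,\alpha}/\Phi_j$ on $I_j^R$. If $m\geq0$ is the maximum, this set is $\{m\Phi_j-g_{j,\alpha}\leq0\}\cap I_j^R$, so it is a non-empty compact interval. By continuity, the map
\[
(\lambda,\mu)\mapsto J_0(\alpha(\lambda,\mu))\times J_1(\alpha(\lambda,\mu))
\]
on $I_0^R\times I_1^R$ has closed graph. Let $(\lambda_R,\mu_R)$ be a fixed point and $\alpha_R=\alpha(\lambda_R,\mu_R)$. For all $(\lambda,\mu)\in I_0^R\times I_1^R$,
\[
\frac{g_{0,\alpha_R}(\lambda)g_{1,\alpha_R}(\mu)}{(1+\alpha_R)\Phi_0(\lambda)\Phi_1(\mu)}\leq\frac{w(\lambda_R,\mu_R)^2}{\Phi_0(\lambda_R)\Phi_1(\mu_R)}\leq1.
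\]
Since $g_{j,\alpha}\geq\alpha\nu^2$ on $I_j$, this inequality at any given $(\lambda,\mu)$ shows that $(\alpha_R)$ is bounded. Let $\alpha$ be a limit point and $m_j=\sup_{I_j}g_{j,\alpha}/\Phi_j>0$. In the limit we get $m_0m_1\leq1+\alpha$. In particular $m_0$ and $m_1$ are finite, and by \eqref{off} we can take $G_j=g_{j,\alpha}/m_j$.
\end{proof}

\subsection{Comparison of the resolvents}\label{sec-comp}

We prove \eqref{main1} and \eqref{main2}. For $e>0$ and $(\lambda,\mu)\in I_0\times I_1$, solving for $e$ gives
\begin{equation}\label{equiv}
\begin{aligned}
w(\lambda,\mu)^2\leq F_e(\lambda)F_e(\mu)&\iff e\leq\widehat e(\lambda,\mu),\\
w(\lambda,\mu)^2\leq F_e(\lambda)F_e^\flat(\mu)&\iff e\leq e_\eff(\lambda,\mu).
\end{aligned}
\end{equation}
The function $F_e(\lambda)=\lambda-x-e+(e^2+y^2)/(\lambda-x+e)$ is convex, and it is positive on $I_0$ and $I_1$.

Suppose first that the relevant infimum in \eqref{def-E} is positive, and let $e>0$ be strictly smaller. To prove \eqref{main1}, apply Lemma \ref{lem-weights} with $\Phi_0=\Phi_1=F_e$. To prove \eqref{main2}, take $\Phi_0=F_e$ and $\Phi_1=F_e^\flat$. The latter is positive on $I_1$ because $e<e_\eff(\lambda,\mu)\leq\mu-x$.

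Let $u\in\Dom(\LL)$ and $f=(\LL-z)u$. Decompose $u=u_0+u_1$ and $f=f_0+f_1$ along $\Pi\Hc\oplus\Pi^\bot\Hc$. For $\phi\in\Vc_j$ we have
\begin{equation}\label{kj}
k_j(\phi):=\langle\phi,f_j\rangle-Q(\phi,u_j)+z\langle\phi,u_j\rangle=Q(\phi,u_{1-j}).
\end{equation}
By \eqref{coupling}, the bound \eqref{residual} holds in the block $j$ with $M_j=\|u_{1-j}\|_{G_{1-j}}$. Moreover $k_0(u_0)+k_1(u_1)=2\Re Q(u_0,u_1)$ is real.

We apply Lemma \ref{lem-sa} in both blocks. In the block $0$ we use case (i). In the block $1$ we use case (i) for \eqref{main1} and case (ii) for \eqref{main2}. When the two inequalities are added, the weighted norms and the imaginary parts cancel. What remains is
\begin{equation}\label{apriori}
(e^2+y^2)\|u-\mathcal Rf\|^2\leq\|f\|^2,
\end{equation}
with $\mathcal R=(\hatLL-z)^{-1}$ or $\mathcal R=(\LLeff-z)^{-1}\Pi$, respectively. In particular $\|u\|\leq C\|(\LL-z)u\|$ on $\Dom(\LL)$, so $z\in\rho(\LL)$ by self-adjointness. Letting $e$ increase to the infimum gives the estimate.

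Suppose now that the infimum is not positive. There is nothing to prove if $y=0$. If $y\neq0$, the numbers $0$ and $(\lambda-z)^{-1}$, $\lambda\in\R$, lie on the circle with centre $i/(2y)$ and radius $1/(2|y|)$. So both $(\LL-z)^{-1}$ and $\mathcal R$ are within $1/(2|y|)$ of $i/(2y)$, and their difference has norm at most $1/|y|$, as required.

\subsection{Two-level systems and optimality}\label{sec-opt}

\begin{lemma}\label{lem-two}
Let $\lambda>0$, $\mu>\gamma$ and $0\leq\omega\leq w(\lambda,\mu)$. On $\Hc=\Kc=\C^2$, let $\Pi=\mathrm{diag}(1,0)$ and $T=\mathrm{diag}(0,\gamma)$. There is a real matrix $S$, symmetric if $\beta=0$, such that \eqref{H1} and \eqref{H2} hold and
\[
\LL=S^*S+T=\begin{pmatrix}\lambda&\omega\\\omega&\mu\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Put $q=\mu-\gamma$, $n_0=n(\lambda)$, $n_1=n(\mu)$ and $\tau_*=\min\big(1,\lambda q/(\lambda n_1+qn_0)\big)$. For $0\leq\tau\leq\tau_*$ let
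\[
S=\begin{pmatrix}\sqrt{\lambda-\tau n_0}&\sqrt{\tau n_1}\\\sqrt{\tau n_0}&\sqrt{q-\tau n_1}\end{pmatrix}.
\]
The diagonal entries of $S^*S+T$ are $\lambda$ and $\mu$, and \eqref{H2} holds because $\tau\leq1$. The off-diagonal entry is
\[
\sqrt{\tau n_1(\lambda-\tau n_0)}+\sqrt{\tau n_0(q-\tau n_1)}.
\]
It vanishes at $\tau=0$, and it equals $w(\lambda,\mu)$ at $\tau=\tau_*$ in both cases of \eqref{def-w}. By continuity it takes the value $\omega$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-main}]
Let $(\lambda,\mu)$ be an interior point of $I_0\times I_1$. For \eqref{main1} we set
\[
e=\widehat e(\lambda,\mu)_+,\qquad c_0=F_e(\lambda),\qquad c_1=F_e(\mu),
\]
and for \eqref{main2} we set
\[
e=e_\eff(\lambda,\mu)_+,\qquad c_0=F_e(\lambda),\qquad c_1=F_e^\flat(\mu).
\]
Since $\lambda,\mu>x$, the formulas \eqref{def-F} and \eqref{equiv} remain valid for $e=0$. We have $c_0c_1\leq w(\lambda,\mu)^2$, with equality if $e>0$, and $c_0,c_1>0$. Take the system of Lemma \ref{lem-two} with $\omega=\sqrt{c_0c_1}$. It satisfies \eqref{H3}.

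Let $u=(u_0,u_1)=(\sqrt{c_1},-\sqrt{c_0})$, $f=(\LL-z)u$ and $v=u-\mathcal Rf$, with $\mathcal R$ as in \eqref{apriori}. Then $f_0=(\lambda-z-c_0)u_0$ and $f_1=(\mu-z-c_1)u_1$. Hence
\[
f_0=(e-iy)\frac{\lambda-z}{\lambda-x+e}\,u_0,\qquad v_0=\frac{\lambda-\bar z}{\lambda-x+e}\,u_0\neq0.
\]
For \eqref{main1}, the same formulas with $\mu$ in place of $\lambda$ give $f_1$ and $v_1$. For \eqref{main2} we have $f_1=(e-iy)u_1$ and $v_1=u_1$. In both cases $\|f\|^2=(e^2+y^2)\|v\|^2$.

If $e=y=0$, then $z$ is an eigenvalue of $\LL$. Otherwise the left-hand side of the estimate is at least $(e^2+y^2)^{-1/2}$. Finally, $\widehat e$ and $e_\eff$ are continuous with values in $(-\infty,+\infty]$, so their infima over $I_0\times I_1$ and over its interior agree.
\end{proof}

\subsection{Explicit constants and eigenvalues}

\begin{proof}[Proof of Proposition \ref{prop-below}]
Put $\delta=\gamma-x$. Here $I_0=[x+d,+\infty)$ and $I_1=[\gamma,+\infty)$. For $c>0$ and $\lambda>\nu^2$ we have
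\begin{equation}\label{maxq}
\max_{q\geq0}\frac{w(\lambda,\gamma+q)^2}{q+c}=\frac{\nu^2(\lambda+c)}{\nu^2+c}.
\end{equation}
Indeed, the upper bound is \eqref{w-min} with $\alpha=c/\nu^2$. By \eqref{alpha}, equality holds when $(\lambda-\nu^2)(q-\nu^2)=(\nu^2+c)^2$.

Assume \eqref{threshold}. Then $\lambda>\nu^2$ on $I_0$, and $\inf e_\eff\leq\delta$. Let $0<e<\delta$. By \eqref{equiv} and \eqref{maxq} with $c=\delta-e$, we have $e\leq\inf e_\eff$ if and only if
\[
\nu^2\,\frac{(\xi+\gamma-e)(\xi+e)}{\xi^2}\leq\nu^2+\delta-e\qquad\text{for all }\xi\geq d.
\]
The left-hand side decreases in $\xi$, and at $\xi=d$ the condition reads
\[
P(e):=\nu^2e^2-(d^2+\nu^2\gamma)e+N\geq0.
\]
Since $P(0)=N>0$ and $P(\delta)=-\nu^2(\delta x+d\gamma)<0$, the infimum of $e_\eff$ is the smaller root of $P$. Its inverse is the announced value.

For the last assertion it suffices to consider $d=\nu^2\gamma/\delta$. If $x>0$, take $\lambda=x+d>\nu^2$ and $c=\delta$. The right-hand side of \eqref{maxq} is then $d$, so $w(\lambda,\mu)^2=(\lambda-x)(\mu-x)$ for some $\mu>\gamma$. Thus $x$ is the lower eigenvalue of the matrix of Lemma \ref{lem-two} with $\omega=w(\lambda,\mu)$.

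If $x=0$, take $\lambda=\nu^2$, $\mu=\gamma+q$ and $\omega=w(\lambda,\mu)=\nu\sqrt q$ for $q=1,2,\dots$ These matrices have determinant $\nu^2\gamma$ and their traces tend to infinity, so $0$ is in the spectrum of their direct sum. The direct sum satisfies the assumptions with $\Vc=\Dom(S)$, since $S$ is self-adjoint, $\|[S,\Pi]\|\leq\nu$, $T$ is bounded and $\LLeff=\nu^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-simple}]
(i) Let $\alpha=\alpha(\lambda_*,\mu_*)$ and $x_j=\max(x,\gamma_j)$. The affine function $g_{j,\alpha}$ is increasing, and non-negative at $x_j$. So for $\lambda\in I_j$
\[
g_{j,\alpha}(\lambda)\leq g_{j,\alpha}(x_j+|\lambda-z|)\leq\frac{|\lambda-z|}{d_j}\,g_{j,\alpha}(x_j+d_j).
\]
By \eqref{w-min}, $w(\lambda,\mu)^2\leq\kappa|\lambda-z||\mu-z|$ on $I_0\times I_1$. Also $F_e(\lambda)\geq|\lambda-z|/(1+e/d_j)$ on $I_j$. By \eqref{equiv}, we therefore have $e\leq\inf\widehat e$ as soon as $\kappa(1+e/d_0)(1+e/d_1)\leq1$. For $e=(1-\kappa)/B$ this condition is equivalent to
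\[
\Big(B-\frac\kappa{d_0}\Big)\Big(B-\frac\kappa{d_1}\Big)\geq\frac\kappa{d_0d_1},
\]
which holds by the definition of $B$.

(ii) Use Lemma \ref{lem-two} with $\lambda_*$, $\mu_*$ and $\omega^2=\kappa d_0d_1$. With $\zeta_0=\lambda_*-z$ and $\zeta_1=\mu_*-z$, we have $d_j\leq|\zeta_j|\leq2d_j$ and
\[
(\LL-z)^{-1}-(\hatLL-z)^{-1}=\frac1{\zeta_0\zeta_1-\omega^2}\begin{pmatrix}\omega^2/\zeta_0&-\omega\\-\omega&\omega^2/\zeta_1\end{pmatrix}.
\]
Since $0<|\zeta_0\zeta_1-\omega^2|\leq5d_0d_1$, one of the columns has norm at least
\[
\frac15\Big(\frac{\kappa^2}{4\min(d_0,d_1)^2}+\frac\kappa{d_0d_1}\Big)^{1/2}\geq\frac B{5\sqrt5}\geq\frac B{12}.
\]
We conclude with \eqref{main1}.

(iii) Here $(\lambda_*,\mu_*)\in I_0\times I_1$ and $\widehat e(\lambda_*,\mu_*)=d_0(\kappa^{-1/2}-1)=(1-\kappa)/B$. Together with (i), this proves the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ev}]
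The lower bound follows from $\Vc_0\subset\Vc$. The upper bound is a Schur complement argument at the level of forms. Let $\lambda_k<\Lambda<\gamma$ and put
\[
\alpha=\frac{\gamma-\Lambda}{n(\Lambda)},\qquad s=1+\alpha\beta=\frac{n(\gamma)}{n(\Lambda)},\qquad\sigma=1-2\beta-\alpha\beta^2\geq\sigma_k.
\]
Then $g_{0,\alpha}(\lambda)=s(\lambda-\Lambda)+\gamma$, $g_{1,\alpha}(\mu)=s(\mu-\Lambda)$ and $1+\alpha-s^2=\alpha\sigma$.

Choose a $k$-dimensional subspace $W\subset\Vc$ on which $Q-\Lambda$ is negative definite. For $0\neq\phi=\phi_0+\phi_1\in W$, let $X_j=Q(\phi_j)-\Lambda\|\phi_j\|^2$. By \eqref{off},
\[
2|Q(\phi_0,\phi_1)|\leq\frac s{1+\alpha}\big(sX_0+\gamma\|\phi_0\|^2\big)+X_1.
\]
It follows that
\[
0>X_0+X_1-2|Q(\phi_0,\phi_1)|\geq\frac{\alpha\sigma X_0-s\gamma\|\phi_0\|^2}{1+\alpha}.
\]
In particular $\phi_0\neq0$, so $\Pi W$ has dimension $k$. By the min-max principle,
\[
\lambda_{\eff,k}-\Lambda\leq\frac{s\gamma}{\alpha\sigma}=\frac{\gamma\,n(\gamma)}{\sigma(\gamma-\Lambda)}.
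\]
We let $\Lambda\to\lambda_k$. For $\beta=0$, equality holds for the matrices with lower eigenvalue $x\in(0,\gamma)$ found in the proof of Proposition \ref{prop-below}.
\end{proof}

\section{Examples of applications}\label{sec-examples}

\subsection{Born--Oppenheimer approximation up to the gap}

Let $\Sigma$ be $\R^m$ or a flat torus of dimension $m$, and let $\Hc_T$ be a separable Hilbert space. We take $\Hc=L^2(\Sigma,\Hc_T)$, $\Kc=\Hc^m$ and $S=-ih\nabla_s$ with $h>0$. Let $(T_s)$ be a measurable family of non-negative self-adjoint operators on $\Hc_T$, with direct integral $T$. Let $\Pi_s$ be a spectral projection of $T_s$ such that $T_s\geq\gamma$ on its kernel. We assume that $s\mapsto\Pi_s$ is $C^1$ in norm and that, for some $K>0$ and $K'\geq0$,
\begin{equation}\label{BO-hyp}
\sum_{j=1}^m\|(\partial_j\Pi_s)\psi\|^2\leq K^2\|\psi\|^2+K'\|T_s^{1/2}\psi\|^2,\qquad\psi\in\Dom(T_s^{1/2}).
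\end{equation}
Given $U\in L^\infty(\Sigma,\C)$ with $\Re U\geq0$, we consider
\[
\LL_h=-h^2\Delta_s+T+U(s)
\]
with form domain $\Vc=H^1(\Sigma,\Hc_T)\cap\Dom(T^{1/2})$, and we include $U$ in $Q_T$. By the Leibniz rule, $\Vc$ is invariant under $\Pi$, and \eqref{H1} and \eqref{H2} hold with $\nu=Kh$ and $\beta=K'h^2$.

\begin{proposition}\label{prop-BO}
Let $0<\delta\leq\gamma$. There exist $C,h_0>0$, depending only on $K,K',\gamma,\delta$, with the following property. Let $h<h_0$ and $z\in\rho(\LL_{h,\eff})$, with $0\leq\Re z\leq\gamma-\delta$ and
\[
d:=\|(\LL_{h,\eff}-z)^{-1}\|^{-1}\geq Ch^2.
\]
Then $z\in\rho(\LL_h)$ and
\[
\|(\LL_h-z)^{-1}-(\LL_{h,\eff}-z)^{-1}\Pi\|\leq C\Big(1+\frac{h^2}{d^2}\Big).
\]
If $K'=0$, then every $h>0$ is allowed, the condition $d\geq2K^2\gamma h^2/\delta$ suffices, and the right-hand side can be replaced by $2\delta^{-1}(1+K^2\gamma h^2/d^2)$.
\end{proposition}

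\begin{proof}
We use Theorem \ref{th-nsa} with $d_1=\gamma-x\in[\delta,\gamma]$. The last assertion follows from Proposition \ref{prop-below}, since $d(\gamma-x)-\nu^2\gamma\geq d\delta/2$.

In general, take $d_0=\min(d,1)$. In Proposition \ref{prop-simple} we have $\lambda_*\leq\gamma+1$ and $\mu_*\leq2\gamma$, so \eqref{w-upper} gives $\kappa=\mathcal O(h^2/d_0)$. Thus $\kappa\leq1/2$ if $C$ is large and $h_0$ is small, and then $\widehat E(x)=\mathcal O(h^2/d_0^2+h/d_0)$. It remains to add $\|(\LL_h^\bot-z)^{-1}\|\leq1/\delta$.
\end{proof}

For $d\geq c_0h$ the difference of the resolvents is bounded. This was shown in \cite[Section 3.1]{KRRS} for $U=0$, $K'=0$ and real $z=\mathcal O(h)$.

If $U=0$, Proposition \ref{prop-ev} gives $\lambda_{\eff,k}-\lambda_k=\mathcal O(h^2)$, uniformly over all $k$ such that $\lambda_k\leq\gamma-\delta$. If also $K'=0$, then for all $h>0$ and all $k$ such that $\lambda_k<\gamma$,
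\begin{equation}\label{BO-ev}
0\leq\lambda_{\eff,k}-\lambda_k\leq\frac{K^2\gamma h^2}{\gamma-\lambda_k}.
\end{equation}
For smooth fibre bundles of bounded geometry the order $h^2$ is known, and better rates hold near the bottom of the spectrum \cite{LT}. The point of \eqref{BO-ev} is its explicit constant, which involves only one derivative of $\Pi_s$.

\subsection{A rotating two-level system}

The constant in \eqref{BO-ev} cannot be lowered, even for a fixed analytic family and $h\to0$. Let $\Sigma=\R/2\pi\mathbb Z$ and $\Hc_T=\C^2$. Let $\Pi_s$ be the projection on $(\cos s,\sin s)$, and $T_s=\gamma\Pi_s^\bot$. Then $K=1$ and $K'=0$. In the rotating frame, $\LL_h$ acts on the Fourier mode $l\in\mathbb Z$ as
\[
\begin{pmatrix}h^2(l^2+1)&2ih^2l\\-2ih^2l&h^2(l^2+1)+\gamma\end{pmatrix}.
\]
The effective eigenvalue is $h^2(l^2+1)$. The lower eigenvalue of the matrix is smaller by $\sqrt{\gamma^2/4+4h^4l^2}-\gamma/2$, and the upper one exceeds $\gamma$. If $4h^2<\gamma$, the lower eigenvalue increases with $|l|$, so the two spectra are labelled in the same way below $\gamma$. As $h\to0$ and $h^2l^2\to\gamma/2$, the difference and its upper bound in \eqref{BO-ev} are both equivalent to $2h^2$.

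\subsection{A parabolic valley}

On $L^2(\R_s\times\R_t)$ consider
\[
\LL_h=-h^2\partial_s^2+T_s,\qquad T_s=-\partial_t^2+(t-s^2)^2-1+s^2.
\]
Let $\Pi_s$ be the projection on the ground state $\pi^{-1/4}\exp(-(t-s^2)^2/2)$, and $\gamma=2$. Since $\|\partial_s\Pi_s\|^2=2s^2$, the commutator is unbounded and \cite[Theorem 1.1]{KRRS} does not apply. However $T_s\geq s^2$, so \eqref{BO-hyp} holds with $K=1$ and $K'=2$. Proposition \ref{prop-BO} and the uniform $\mathcal O(h^2)$ eigenvalue estimate are therefore valid for this operator.

\section{The non-self-adjoint case}\label{sec-nsa}

Lemmas \ref{lem-off} and \ref{lem-weights} were proved for sectorial forms. To obtain Theorem \ref{th-nsa}, we need a version of Lemma \ref{lem-sa} which does not rely on the spectral theorem.

\subsection{Weighted estimates for a sectorial form}

Let $\fa$ be a densely defined closed sectorial form with operator $\Ac$, and let $z\in\rho(\Ac)$ with $\|(\Ac-z)^{-1}\|\leq1/d$. Put $\fh=\fa-z$. If $G$ is an affine weight with slope $\theta$, then
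\[
\|\phi\|_G^2=\theta\Re\fh(\phi)+c\|\phi\|^2,\qquad c=G(x).
\]
This seminorm comes from a non-negative Hermitian form $\langle\cdot,\cdot\rangle_G$, continuous on $\Dom(\fa)$.

For every continuous antilinear functional $\ell$ on $\Dom(\fa)$ there is a unique $R\ell\in\Dom(\fa)$ such that $\fh(\cdot,R\ell)=\ell$. Indeed, for large $\Lambda$ the Lax--Milgram theorem gives $\psi$ with $(\fh+\Lambda)(\cdot,\psi)=\ell$, and we set $R\ell=\psi+\Lambda(\Ac-z)^{-1}\psi$. Uniqueness holds because $z$ is not an eigenvalue. We define $R^*$ in the same way from the adjoint form. Then
\begin{equation}\label{duality}
\ell(R^*\ell')=\fh(R^*\ell',R\ell)=\overline{\ell'(R\ell)}.
\end{equation}
A vector $f$ is identified with $\langle\cdot,f\rangle$, so that $Rf=(\Ac-z)^{-1}f$ and $R^*f=(\Ac^*-\bar z)^{-1}f$.

\begin{lemma}\label{lem-joint}
If $|\ell(\phi)|\leq\|\phi\|_G$ for all $\phi\in\Dom(\fa)$, there exists $\tau\in[0,1/d]$ such that
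\[
\|R\ell\|_G\leq\theta+c\tau\qquad\text{and}\qquad\|R\ell\|^2\leq\tau(\theta+c\tau).
\]
The same statement holds for $R^*$.
\end{lemma}

\begin{proof}
Let $m>0$ be the maximum of $\tau(\theta+c\tau)$ on $[0,1/d]$, attained at $\tau_0$. If $\|f\|=1$ and $\psi=R^*f$, then $\Re\fh(\psi)\leq\|\psi\|\leq1/d$, so
\[
\|\psi\|_G^2\leq\theta\|\psi\|+c\|\psi\|^2\leq m.
\]
By \eqref{duality}, $|\langle f,R\ell\rangle|=|\ell(\psi)|\leq\sqrt m$. Hence $\|R\ell\|^2\leq m$.

Let $X=\|R\ell\|_G$. Since $\Re\fh(R\ell)=\Re\ell(R\ell)\leq X$, we have
\begin{equation}\label{X}
X(X-\theta)\leq c\|R\ell\|^2.
\end{equation}
If $X\leq\theta+c\tau_0$, we take $\tau=\tau_0$. Suppose instead that $X>\theta+c\tau_0$, which is a positive number. If $c\geq0$, then $X(X-\theta)>cm$, contradicting \eqref{X}. So $c<0$, and \eqref{X} gives $X\leq\theta$. Thus $X=\theta+c\tau$ for some $\tau\in[0,\tau_0)$, and \eqref{X} becomes $\|R\ell\|^2\leq\tau X$.

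The adjoint form has the same real part and the same resolvent bound, so the argument also applies to $R^*$.
\end{proof}

\begin{lemma}\label{lem-nsa}
Let $e>0$, and assume \eqref{residual} together with one of the following:
\begin{enumerate}[\rm(i)]
\item $G(x+\xi)\leq\xi^2/(\xi+e)$ for all $\xi\geq d$, and $v=u-(\Ac-z)^{-1}f$;
\item $G(x+\xi)\leq\xi-e$ for all $\xi\geq d$, and $v=u$.
\end{enumerate}
Then $e\|u\|_G^2+e^2\|v\|^2\leq eM^2+\|f\|^2$.
\end{lemma}

\begin{proof}
By \eqref{residual}, $u=Rf-Rk$.

(i) With $\tau=1/\xi$, the hypothesis gives $(\theta+c\tau)(1+e\tau)\leq1$ on $[0,1/d]$. We have $v=-Rk$. Let $\ell=\langle\cdot,u\rangle_G$, $M'=\|u\|_G$ and $v'=R^*\ell$. By Lemma \ref{lem-joint} and homogeneity,
\[
M\|v\|_G+e\|v\|^2\leq M^2,\qquad M'\|v'\|_G+e\|v'\|^2\leq M'^2.
\]
We have $|\ell(v)|\leq M'\|v\|_G$, and \eqref{duality} gives $|\ell(v)|=|k(v')|\leq M\|v'\|_G$. Taking the geometric mean of these two bounds, we obtain
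\[
2|\ell(v)|\leq M\|v\|_G+M'\|v'\|_G\leq M^2+M'^2-e\|v\|^2-e\|v'\|^2.
\]
On the other hand $M'^2=\ell(u)=\ell(Rf)+\ell(v)$, and by \eqref{duality}
\[
2|\ell(Rf)|=2|\langle v',f\rangle|\leq e\|v'\|^2+\frac{\|f\|^2}e.
\]
Adding these estimates, we get $2M'^2\leq M^2+M'^2-e\|v\|^2+\|f\|^2/e$, which is the claim.

(ii) The hypothesis gives $\theta+(c+e)\tau\leq1$ on $[0,1/d]$. We have $u=R\ell$ with $\ell=\langle\cdot,f\rangle-k$, and
\[
|\ell(\phi)|\leq\Big(M^2+\frac{\|f\|^2}e\Big)^{1/2}\|\phi\|_{G+e}.
\]
Lemma \ref{lem-joint}, for the weight $G+e$, gives $\|u\|_{G+e}^2\leq M^2+\|f\|^2/e$. This is again the claim.
\end{proof}

\subsection{Proof of Theorem \ref{th-nsa}}

Let $I_j$, $F_e$, $F_e^\flat$, $\widehat e$ and $e_\eff$ now be the objects attached to the real point $x$. Since $\Re Q\geq\gamma_j$ on $\Vc_j$, we may replace $d_j$ by $\max(d_j,\gamma_j-x)$. This preserves \eqref{H3} and does not change $I_j$, which is now $[x+d_j,+\infty)$.

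We may assume that the relevant infimum in \eqref{def-E} is positive, since otherwise the constant is infinite. Let $e>0$ be strictly smaller, and choose $G_0$ and $G_1$ as in Section \ref{sec-comp}. Let $u\in\Dom(\LL)$ and $f=(\LL-z)u$. The functionals \eqref{kj} satisfy \eqref{residual} with $M_j=\|u_{1-j}\|_{G_{1-j}}$. We apply Lemma \ref{lem-nsa} in both blocks, with the same choice of cases as in Section \ref{sec-comp}, and add the results. This gives
\[
e\|u-\mathcal Rf\|\leq\|f\|,
\]
with $\mathcal R=(\hatLL-z)^{-1}$ or $\mathcal R=(\LLeff-z)^{-1}\Pi$. Thus $\LL-z$ is bounded below. The adjoint form satisfies the same assumptions at $\bar z$, so $\LL^*-\bar z$ is bounded below as well. Hence $z\in\rho(\LL)$, and the estimate follows by letting $e$ increase to the infimum.

For optimality, take the two-level systems of Section \ref{sec-opt} at the real point $x$, and replace $T$ by $T+iy$. Assumptions \eqref{H1} and \eqref{H2} are unaffected, and the resolvents of the new operators at $z$ are those of the old ones at $x$. \qed

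\end{document}
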